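\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}
\numberwithin{equation}{subsection}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Bogomolov-Tian-Todorov theorems for Landau-Ginzburg models
without tameness}
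\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Katzarkov, Kontsevich, and Pantev proved that tame compactified
Landau-Ginzburg models have unobstructed deformations. We extend their
theorem to any finite collection of potentials, with poles of any order
and with points of indeterminacy. It is enough that the boundary and a
level set of each potential form a log canonical pair away from finitely
many points. This holds for every potential on a surface and for every
potential that extends to a morphism. The volume form may have poles of
any order, provided that deformations are anchored along its excess
poles, and we give a range of pole orders in which no anchoring is
needed. We also show that the statement with no hypothesis on the
potential is false in every dimension $n\ge 3$, already when log
canonicity fails along a single curve.
\end{abstract}

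\tableofcontents

\section{Introduction}

This paper concerns the obstructions to deforming a complex
Landau-Ginzburg model $(Y,w)$, that is, a smooth quasi-projective
variety $Y$ with a regular function $w$. We assume that $Y$ is
Calabi-Yau, and ask what must be required of the potential and of the
volume form at infinity for the local moduli space to be smooth.

The prototype is the theorem of Bogomolov, Tian, and Todorov
\cite{Bog81,Tia87,Tod89} on compact Calabi-Yau manifolds. It has been
extended to normal crossing log Calabi-Yau pairs, including pairs with
rational weights in $[0,1]$; see \cite{KKP08,San14,Iac15,LRW19}, and
\cite[Section~6]{Cao26} for R.~Zhang's K\"ahler version. Katzarkov,
Kontsevich, and Pantev \cite[Theorem~1]{KKP17} added a potential. They
proved unobstructedness for a \emph{tame} compactification $(Z,D,f)$ of
$(Y,w)$. Here $D=Z-Y$ is an anti-canonical normal crossing divisor, $w$
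extends to a morphism $f:Z\to\PP^1$, the fiber $f^{-1}(\infty)$ is
reduced and is the whole vertical part of $D$, and $f$ has no critical
points on the horizontal part of $D$. Their proof rests on a double
degeneration theorem. Esnault, Sabbah, and Yu \cite{ESY17} (see also
\cite{Moc15}) established that theorem for arbitrary morphisms $f$, so
we regard the case of a morphism on a log Calabi-Yau pair as known.

A regular function on $Y$ is however only a rational function on $Z$,
and resolving its indeterminacy can destroy the log Calabi-Yau property.
We will therefore work with the rational function itself.

Throughout, $Z$ is a smooth connected projective variety of dimension
$n$, $D=\sum D_i$ is a reduced strict normal crossing divisor, and
$Y=Z-D$. A \emph{potential} is any regular function $w$ on $Y$. Let
$w_1,\dots,w_r$ be potentials with polar divisors $P_1,\dots,P_r$, and
let $E$ be an effective divisor supported on $D$. We write
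$\cM_E(Z,D,w_1,\dots,w_r)$ for the formal versal deformation space
attached to the sheaf of dg Lie algebras
\[
\fg_E=\Big[\,T_Z(-\log D)(-E)\xrightarrow{\ (dw_1,\dots,dw_r)\ }
\bigoplus_{j=1}^r\cO_Z(P_j-E)\,\Big],
\]
placed in degrees $0$ and $1$. Its points are the deformations
\emph{anchored along $E$} (Definition~\ref{defi:anchored}). When $E=0$
these are all deformations of $Z$, the $D_i$, and the sections
$w_j\in H^0(Z,\cO_Z(P_j))$. For a single morphism $f$, the sheaf $\fg_0$
is the one that defines the deformation problem in
\cite[Section~2.3]{KKP17}. The \emph{excess} of an effective
$\QQ$-divisor $B=\sum b_iD_i$ is
\[
E=\sum_{b_i>1}\big(\lceil b_i\rceil-1\big)D_i .
\]
It vanishes exactly when $B\le D$. Our main result is the following.

\begin{thm}\label{thm:main}
Suppose that $K_Z+B\sim_{\QQ}0$ for an effective $\QQ$-divisor $B$
supported on $D$. Let $E$ be its excess and put $\Delta=B-E$. Let
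$w_1,\dots,w_r$ be potentials. Assume that for each $j$ there is a
constant $c_j$, with $w_j\not\equiv c_j$, such that the zero divisor
$W_j\subset Z$ of $w_j-c_j$ satisfies one of the following conditions:
\begin{itemize}
\item[\rm(a)] the pair $(Z,\Delta+W_j)$ is log canonical outside a
finite set;
\item[\rm(b)] $P_j$ is semiample, and $W_j$ contains no positive
dimensional stratum of $\lfloor\Delta\rfloor$.
\end{itemize}
Then $\cM_E(Z,D,w_1,\dots,w_r)$ is smooth.
\end{thm}

The basic case is that of a log Calabi-Yau pair, where $B=\Delta=D$ and
$E=0$. Nothing is assumed about the critical loci, the orders of the
poles, or the relative position of different potentials. For general
$c_j$, Bertini's theorem shows that $D+W_j$ has normal crossings away
from the indeterminacy locus $W_j\cap P_j$. So condition (a) holds
\begin{itemize}
\item for \emph{every} potential if $n\le 2$;
\item for every potential that extends to a morphism $Z\to\PP^1$;
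\item for $n=3$, whenever $W_j$ contains no double curve of $D$ and cuts
out a reduced curve on each $D_i$.
\end{itemize}
Condition (b) allows $W_j$ to be arbitrarily singular. For morphisms the
hypothesis on the canonical class can be weakened further.

\begin{thm}\label{thm:morphism}
Let $f:Z\to\PP^1$ be a surjective morphism whose polar divisor $P$ is
supported on $D$. Suppose that $K_Z+B+\alpha P\sim_{\QQ}0$, where
$\alpha\ge0$ is rational and $B$ is an effective $\QQ$-divisor supported
on $D$, with excess $E$. Then $\cM_E(Z,D,f)$ is smooth. In particular
$\cM_0(Z,D,f)$ is smooth if $0\le B\le D$.
\end{thm}

Suppose that $Y$ has a volume form with a pole of order $a_i\ge0$ along
$D_i$, and that $f$ has a pole of order $m_i\ge 0$ there. Tameness
requires $a_i=1$ and $m_i\le1$. With $\alpha=0$,
Theorem~\ref{thm:morphism} applies to all $a_i$ and $m_i$, and so to
every compactified Landau-Ginzburg model in the sense of
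\cite[Definition~2.4]{KKP17}. No anchoring is needed if, for some
$\alpha\ge0$,
\[
\alpha m_i\le a_i\le \alpha m_i+1\qquad\text{for all } i .
\]

One would like to remove the hypothesis on the potentials from
Theorem~\ref{thm:main} altogether. This is impossible, and the range
$0\le B\le D$ in Theorem~\ref{thm:morphism} cannot be widened on either
side.

\begin{thm}\label{thm:sharp}
{\rm(i)} For every $n\ge3$ there are a pair $(Z,D)$ of dimension $n$
with $K_Z+D\sim0$ and a potential $w$ such that $\cM_0(Z,D,w)$ is not
smooth, although the closure $W$ of a general level set contains no
stratum of $D$, and $D+W$ has normal crossings outside one smooth
rational curve.

{\rm(ii)} Let $\epsilon>0$. The last assertion of
Theorem~\ref{thm:morphism} becomes false if $0\le B\le D$ is replaced by
$0\le B\le(1+\epsilon)D$, or by $-\epsilon D\le B\le D$.
\end{thm}

In \cite{KKP17} smoothness is deduced from the fact that
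$R\Gamma(Z,\fg_0)$ is homotopy abelian. That fact fails in the
generality of Theorem~\ref{thm:main} (Example~\ref{ex:plane}), so we
argue differently. We replace the irregular form $dw$ by the logarithmic
form $d\log(w-c)$, and identify the obstruction to extending $w$ with
the cup product of $d\log(w-c)$ and the deformed volume form. An
injectivity property (Proposition~\ref{prop:inj}) shows that this
product determines the obstruction and lies in the last step of the
Hodge filtration. Strictness of morphisms of mixed Hodge structures then
provides a correction to the deformation of $(Z,D)$ that cancels the
obstruction. Only the closed fiber is ever resolved, so the
singularities of $W$ are free to change.

Several of the ingredients have a history. Mapping obstructions to de
Rham cohomology is the semiregularity principle of Bloch \cite{Blo72}.
Ran \cite{Ran92b} used morphisms of Hodge structures to prove
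unobstructedness for smooth divisors in compact Calabi-Yau manifolds and
for their fibrations over curves, and Bakker et al.\ \cite{BDF26}
recently applied this to arbitrary fibrations of such manifolds. Our
injectivity property is a variant of the injectivity theorems of Esnault
and Viehweg \cite{EV92}. Lemma~\ref{lemma:transfer} adapts Levine's
method \cite{Lev83} of extending a section by extending its roots. A
finiteness condition on the zeros of a multiplier ideal plays a role
similar to that of (a) in the extension theorems of Cao and P\u{a}un
\cite{CP20}. The combination of a weighted boundary with a potential was
proposed, without proofs, in \cite[Section~4.3.6]{KKP08}. Finer results
on the moduli of tame models can be found in \cite{DHK23}.

Theorems~\ref{thm:main} and \ref{thm:morphism} are proved in
Section~\ref{sec:moduli}, and Theorem~\ref{thm:sharp} in
Section~\ref{sec:obstructed}.

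\section{Moduli of anchored Landau-Ginzburg models}\label{sec:moduli}

In this section we set up the deformation problem, reduce
Theorems~\ref{thm:main} and \ref{thm:morphism} to the injectivity
property, and then prove that property. Sheaves are taken in the
analytic topology. We fix $B=\Delta+E$ as in Theorem~\ref{thm:main}.
Thus $0\le\Delta\le D$, and $\Delta$ and $B$ have the same support. We put
\[
X=Z-\op{Supp}\Delta\supset Y,\qquad \cT=T_Z(-\log D)(-E).
\]
For a non-zero potential $v$ we write $\op{div}(v)=W_v-P_v$, where $W_v$
and $P_v$ are the divisors of zeros and poles.

\subsection{Anchored deformations}

Let $A$ be a local Artinian $\CC$-algebra with maximal ideal $\fm_A$ and
residue field $\CC$.

\begin{defi}\label{defi:anchored}
An \textbf{anchored deformation} $(Z_A,D_A)$ of $(Z,D)$ is obtained from
a Stein cover $\{V_a\}$ of $Z$ by gluing the charts
$(V_a,D\cap V_a)\times\op{Spec}A$ along a cocycle with values in
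$\exp(\cT\otimes\fm_A)$. A \textbf{lift} of a potential $v$ is a
meromorphic function $v_A$ on $Z_A$ which in each chart lies in
$v+\cO_Z(P_v-E)\otimes\fm_A$. An anchored deformation of
$(Z,D,w_1,\dots,w_r)$ is an anchored deformation of $(Z,D)$ with a lift
of each $w_j$. Isomorphisms are given in charts by sections of
$\exp(\cT\otimes\fm_A)$.
\end{defi}

Sections of $\cT$ preserve $\cO_Z(P_v-E)$ and send $v$ into it, so the
condition on $v_A$ does not depend on the chart. This is the deformation
functor of $\fg_E$, and $\cM_E$ is its hull. Adding constants to the
potentials does not change the functor.

From now on $A'\to A$ is a small extension, with kernel $\CC\tau$.
Smoothness of $\cM_E$ means that every deformation over $A$ extends over
$A'$. Suppose that $(Z_{A'},D_{A'})$ extends $(Z_A,D_A)$, and that $v_A$
is a lift of $v$. Choose a lift $v_a$ over $A'$ extending $v_A$ in each
chart. Then
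\begin{equation}\label{eq:obs}
v_b-v_a=\tau\,o_{ab},\qquad o(v_A):=[o_{ab}]\in H^1(Z,\cO_Z(P_v-E)),
\end{equation}
and $v_A$ extends to $Z_{A'}$ if and only if $o(v_A)=0$. Every other
extension of $(Z_A,D_A)$ is obtained by composing the gluing maps with
$\exp(\tau\xi_{ab})$, for a cocycle representing a class
$\xi\in H^1(Z,\cT)$. With the appropriate sign convention this has the
effect
\begin{equation}\label{eq:twist}
o(v_A)\longmapsto o(v_A)+\xi(v).
\end{equation}

\subsection{Twisted logarithmic forms}\label{ss:forms}

Let $U\subset X$ be a dense Zariski open set, and let $\VV$ be a rank
one complex local system on $U$ with finite monodromy. We write
$H^k(U,D;\VV)$ for the cohomology of $U$ relative to $D\cap U$. It is an
eigenspace in the relative cohomology of a cyclic \'etale cover of $U$.
It therefore inherits a Hodge filtration $F^\bullet$ from the mixed
Hodge structure of that cover \cite{Del74}.

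Let $\overline U$ be a smooth projective compactification of $U$, let
$S=\overline U-U$, and let $C$ be the closure of $D\cap U$. We call
$\overline U$ \emph{good} if $S+C$ is a strict normal crossing divisor.
In that case let $\mathcal V$ be the extension of $\cO_U\otimes\VV$ on
which the flat connection is logarithmic with residues in $[0,1)$, and
set
\begin{equation}\label{eq:K}
\cK^\bullet=\Omega^\bullet_{\overline U}(\log(S+C))(-C)\otimes\mathcal V .
\end{equation}
We use two standard facts; see \cite[Appendix~A]{EV86},
\cite[Section~3]{EV92}, and \cite[Section~3]{Sai90}.
\begin{itemize}
\item[(H1)] The complex $\cK^\bullet|_U$ resolves the extension by zero
of $\VV|_{U-D}$, and $\cK^\bullet$ is naturally quasi-isomorphic to the
derived direct image of $\cK^\bullet|_U$. Hence
$\HH^k(\overline U,\cK^\bullet)=H^k(U,D;\VV)$.
\item[(H2)] The spectral sequence of the stupid filtration of
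$\cK^\bullet$ degenerates at the first page, and the induced filtration
is $F^\bullet$. In particular $H^1(\overline U,\cK^n)$ maps
isomorphically onto $F^nH^{n+1}(U,D;\VV)$.
\end{itemize}
We measure orders of vanishing in multivalued flat frames of $\VV$. The
sections of $\cK^n$ are then the meromorphic $\VV$-valued $n$-forms that
are holomorphic on $U$ and have order at least $-1$ along each component
of $S$.

\begin{lemma}\label{lemma:strict}
Let $U_1,\dots,U_r\subset U$ be dense Zariski open sets, and let $u_j$
be an invertible regular function on $U_j-D$. The map
\[
\phi=(\phi_j):H^n(U,D;\VV)\longrightarrow\bigoplus_jH^{n+1}(U_j,D;\VV),
\qquad \phi_j(y)=[d\log u_j]\cup y|_{U_j},
\]
satisfies $\op{im}(\phi)\cap F^n=\phi(F^{n-1})$.
\end{lemma}

\begin{proof}
Pass to a cyclic cover that trivializes $\VV$. The projectors onto the
eigenspaces commute with $\phi$ and preserve $F^\bullet$, so we may
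assume that $\VV=\CC$. The class $[d\log u_j]\in H^1(U_j-D,\QQ(1))$ is
the class of the Kummer extension defined by $u_j$. It thus underlies a
morphism $\QQ\to\QQ(1)[1]$ in the derived category of mixed Hodge
modules on $U_j-D$. Extend by zero to $U_j$ and take cohomology
\cite[Section~4]{Sai90}, \cite{Sai00}. This shows that
$\phi_j:H^n(U,D)\to H^{n+1}(U_j,D)(1)$ is a morphism of mixed Hodge
structures. So is $\phi$, and such morphisms are strict for $F^\bullet$.
\end{proof}

Now let $(Z_A,D_A)$ be an anchored deformation. It has the same
underlying topological space as $Z$ and is locally a product. The
logarithmic Poincar\'e lemma therefore gives identifications
\begin{equation}\label{eq:constant}
\begin{aligned}
\HH^k\big(U,\Omega^\bullet_{Z_A/A}(\log D_A)(-D_A)\otimes\VV\big)
&=H^k(U,D;\VV)\otimes A,\\
\HH^k\big(U,\Omega^\bullet_{Z_A/A}(\log D_A)\big)
&=H^k(U-D,\CC)\otimes A .
\end{aligned}
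\end{equation}
They are functorial in $A$, and they take the wedge product to the
$A$-linear extension of the cup product. They require no deformation of
the complement of $U$.

A \emph{multivalued form} $\Psi$ is an $N$-th root of a non-zero
rational section of $(\Omega^n_Z)^{\otimes N}$, for some $N\geq 1$. It
has a divisor $\op{div}\Psi$ with rational coefficients. Let
$\Gamma\ge\Delta$ be a $\QQ$-divisor such that
\[
M:=\op{div}\Psi+\Gamma
\]
is integral, and put $U=Z-\op{Supp}\Gamma$. On $U$ the branches of
$\Psi$ span a rank one local system with finite monodromy. If $\VV$ is
its dual, then $\Psi$ is a single-valued meromorphic section of
$\Omega^n_U\otimes\VV$, and $h\mapsto h\Psi$ identifies $\cO_Z(M)|_U$
with $\Omega^n_U\otimes\VV$. This sheaf is the last term of the complex
$\Omega^\bullet_U(\log D)(-D)\otimes\VV$, so we obtain a map
\[
\sigma:H^1(Z,\cO_Z(M))\longrightarrow H^1(U,\Omega^n_U\otimes\VV)
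\longrightarrow H^{n+1}(U,D;\VV).
\]
The Hodge theoretic statement behind our results is the following. It is
proved in Section~\ref{ss:inj}.

\begin{prop}[injectivity property]\label{prop:inj}
If $(Z,\Gamma)$ is log canonical outside a finite set, then $\sigma$ is
injective and its image lies in $F^nH^{n+1}(U,D;\VV)$.
\end{prop}

\begin{cor}\label{cor:forms}
Assume that $(Z,\Gamma)$ is log canonical outside a finite set. Let
$(Z_{A'},D_{A'})$ be an anchored deformation, and let $(o_{ab})$ be a
\v{C}ech cocycle of $\cO_Z(M)$. Suppose that there are holomorphic
sections $\psi_a$ of $\Omega^n_{Z_{A'}/A'}\otimes\VV$ over $V_a\cap U$
with $\psi_b-\psi_a=\tau\,o_{ab}\Psi$. Then $[o_{ab}]=0$.
\end{cor}

\begin{proof}
Modulo $\tau$ the $\psi_a$ glue to a relative form of top degree. It is
closed, and so defines a class in $H^n(U,D;\VV)\otimes A$. Up to sign,
$\sigma[o_{ab}]$ is the image of this class under the connecting map
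associated with $A'\to A$. That map is zero, because by
\eqref{eq:constant} the cohomology over $A'$ surjects onto the
cohomology over $A$. Now use the injectivity of $\sigma$.
\end{proof}

\subsection{Deformations of the pair and of the potentials}

Since $K_Z+B\sim_\QQ0$, there is a multivalued form $\omega$ with
$\op{div}\omega=-B$. Let $\VV$ be the corresponding local system on $X$.
A \emph{lift} of $\omega$ to an anchored deformation is a $\VV$-valued
relative $n$-form $\omega_A$ which in each chart equals $(1+h)\omega$
with $h\in\cO_Z(-E)\otimes\fm_A$.

This condition does not depend on the chart. Indeed, in coordinates with
$D=\{z_1\cdots z_l=0\}$ we have
$\omega=e\cdot\prod_{i\le l}z_i^{-b_i}\,dz_1\wedge\dots\wedge dz_n$ for
a unit $e$. A section of $\cT$ has the form
$\xi=\sum_{i\le l}g_iz_i\partial_i+\sum_{i>l}g_i\partial_i$ with
$g_i\in\cO_Z(-E)$, and
\[
\frac{L_\xi\,\omega}{\omega}=\frac{\xi(e)}{e}
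+\sum_{i\le l}\big(z_i\partial_ig_i+(1-b_i)g_i\big)
+\sum_{i>l}\partial_ig_i\ \in\ \cO_Z(-E).
\]

We start with the case of no potentials. For $E=0$ the next lemma is the
logarithmic Bogomolov-Tian-Todorov theorem recalled in the introduction,
and we follow its usual algebraic proof.

\begin{lemma}\label{lemma:pair}
The form $\omega$ lifts to every anchored deformation of $(Z,D)$, and
anchored deformations of $(Z,D)$ are unobstructed.
\end{lemma}

\begin{proof}
Let $\omega_A$ be a lift over $A$. Its extensions $\omega_a$ to the
charts of $Z_{A'}$ satisfy $\omega_b-\omega_a=\tau\,o_{ab}\,\omega$ with
$o_{ab}\in\cO_Z(-E)$. Apply Corollary~\ref{cor:forms} with
$\Psi=\omega$, $\Gamma=\Delta$, and $M=-E$. It shows that the $\omega_a$
can be corrected so as to glue. The first assertion follows by induction
on the length $\ell(A)$.

The variety $Z$ is a good compactification of $X$. Let $\cK^\bullet$ be
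the complex \eqref{eq:K} for $X$ and $\VV$. A local generator of
$\cO_Z(-E)\,\omega$ has divisor $-\Delta$, so its order along each
component of $Z-X$ lies in $[-1,0)$. Hence $\cK^n=\cO_Z(-E)\,\omega$,
and contraction with $\omega$ identifies $\cT$ with $\cK^{n-1}$. On an
anchored deformation the sheaves $\cT\otimes A$ and
$\cK^\bullet\otimes A$ on the charts glue to a sheaf $\cT_A$ and a
complex $\cK_A^\bullet$. Contraction with $\omega_A$ gives
$\cT_A\cong\cK_A^{n-1}$.

By (H1), applied in the charts, and by \eqref{eq:constant}, we have
$\HH^k(Z,\cK^\bullet_A)=H^k(X,D;\VV)\otimes A$. As in \cite{Del68} we
compare lengths:
\[
\ell(A)\dim H^k(X,D;\VV)\le\sum_{p+q=k}\ell\big(H^q(Z,\cK^p_A)\big)
\le\ell(A)\sum_{p+q=k}\dim H^q(Z,\cK^p).
\]
The two ends are equal by (H2), and the second inequality holds term by
term. So $\ell(H^1(Z,\cT_A))=\ell(A)\dim H^1(Z,\cT)$ for every anchored
deformation. In the exact sequence
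$H^1(Z,\cT)\to H^1(Z,\cT_{A'})\to H^1(Z,\cT_A)$ the last map is
therefore surjective. Since $H^1(Z,\cT_A)$ classifies the anchored
extensions of $(Z_A,D_A)$ over $A[t]/(t^2)$, this is the $T^1$-lifting
property. In characteristic zero a deformation functor with this
property is smooth \cite{Ran92a,Kaw92,FM99}.
\end{proof}

The main step is the case in which all potentials satisfy condition (a).

\begin{prop}\label{prop:lc}
Let $u_1,\dots,u_r$ be non-zero potentials such that each pair
$(Z,\Delta+W_{u_j})$ is log canonical outside a finite set. Then
anchored deformations of $(Z,D,u_1,\dots,u_r)$ are unobstructed.
\end{prop}

\begin{proof}
Put $U_j=X-W_{u_j}$. The form $\omega/u_j$ has divisor
$(P_{u_j}-E)-(\Delta+W_{u_j})$. So Proposition~\ref{prop:inj}, with
$\Psi=\omega/u_j$ and $\Gamma=\Delta+W_{u_j}$, gives injections
\[
\sigma_j:H^1(Z,\cO_Z(P_{u_j}-E))\hookrightarrow F^nH^{n+1}(U_j,D;\VV).
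\]
Let $\phi=(\phi_j)$ be the map of Lemma~\ref{lemma:strict} for $U=X$.

Take an anchored deformation $(Z_A,D_A,u_{1,A},\dots,u_{r,A})$. By
Lemma~\ref{lemma:pair} we can extend the pair to some $(Z_{A'},D_{A'})$
and choose a lift $\omega_{A'}$ of $\omega$. Let $o_j=o(u_{j,A})$ be the
resulting obstructions. The signs $\pm$ below depend only on conventions
for \v{C}ech complexes, and not on $j$.

\smallskip\noindent
\textbf{Step 1.} We claim that
\begin{equation}\label{eq:key}
(\phi_j\otimes1)[\omega_{A'}]=\pm\,\sigma_j(o_j)\otimes\tau
\qquad\text{in } H^{n+1}(U_j,D;\VV)\otimes A'.
\end{equation}
Write $u=u_j$, and let $u_a$ and $o_{ab}$ be as in \eqref{eq:obs}. On
$U_j$ the function $u$ generates $\cO_Z(P_u)$. Hence on $V_a\cap U_j$
the function $u_a$ is locally a unit divided by a monomial in the
equations of $D_{A'}$. So $d\log u_a$ is a logarithmic relative form,
and
\[
\log(u_b/u_a)=\tau\,o_{ab}/u
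\]
is holomorphic on $V_a\cap V_b\cap U_j$. Thus
$\theta=(d\log u_a,\ \tau o_{ab}/u)$ is a \v{C}ech cocycle of total
degree one for the complex $\Omega^\bullet_{Z_{A'}/A'}(\log D_{A'})$ on
$U_j$.

To compute its class, restrict to $U_j-D$, refine the cover, and
subtract the coboundary of a choice of branches of $\log u_a$. What
remains is a cocycle with values in $2\pi i\mathbb{Z}$. Such a cocycle
is determined by its reduction modulo $\fm_{A'}$. So under
\eqref{eq:constant} we have $[\theta]=[d\log u]\otimes1$, and the left
side of \eqref{eq:key} is the class of $\theta\wedge\omega_{A'}$. But
$d\log u_a\wedge\omega_{A'}=0$ for reasons of degree. Therefore
$\theta\wedge\omega_{A'}$ is the cocycle $\pm\tau\,o_{ab}\,\omega/u$,
which proves \eqref{eq:key}.

\smallskip\noindent
\textbf{Step 2.} Apply to \eqref{eq:key} a $\CC$-linear functional on
$A'$ that sends $\tau$ to $1$. We find that the vector
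$(\sigma_j(o_j))_j$ lies in the image of $\phi$. It also lies in $F^n$.
By Lemma~\ref{lemma:strict} it equals $\phi(y)$ for a single class
$y\in F^{n-1}H^n(X,D;\VV)$.

By (H2) we can represent $y$ by a \v{C}ech cocycle $(\eta_{ab},\beta_a)$
on $Z$, with $\eta_{ab}\in\cK^{n-1}$ and $\beta_a\in\cK^n$. Write
$\eta_{ab}=\iota_{\xi_{ab}}\omega$. Then $(\xi_{ab})$ is a cocycle of
$\cT$; let $\xi$ be its class. We have
\[
d\log u_j\wedge\beta_a=0,\qquad
d\log u_j\wedge\eta_{ab}=\xi_{ab}(u_j)\,\omega/u_j ,
\]
so that $\phi_j(y)=\pm\sigma_j(\xi(u_j))$. Since $\sigma_j$ is
injective, $o_j=\pm\xi(u_j)$ for all $j$. By \eqref{eq:twist}, twisting
$(Z_{A'},D_{A'})$ by $\mp\xi$ makes all $r$ obstructions vanish.
\end{proof}

\begin{rem}
Formula \eqref{eq:key} also decides which extensions of the pair carry
the potentials: $u_{j,A}$ extends to a given $Z_{A'}$ if and only if
$[d\log u_j]\cup[\omega_{A'}]=0$. This is a linear condition, with
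constant coefficients, on the periods of the volume form.
\end{rem}

To treat condition (b) we compare potentials whose polar divisors are
proportional.

\begin{lemma}\label{lemma:transfer}
Let $u$ and $v$ be non-zero potentials, and let $0<\lambda\le1$ and
$\nu>0$ be rational numbers with $\lambda P_v=\nu P_u$. Put
\[
\Gamma=\Delta+(1-\lambda)W_v+\nu W_u ,
\]
and assume that $(Z,\Gamma)$ is log canonical outside a finite set. If
$u$ lifts to an anchored deformation $(Z_{A'},D_{A'})$, then every lift
of $v$ to $Z_A$ extends to $Z_{A'}$.
\end{lemma}

\begin{proof}
The multivalued form $\Psi=v^{\lambda-1}u^{-\nu}\omega$ has divisor
$(P_v-E)-\Gamma$. Let $U=Z-\op{Supp}\Gamma$. Choose lifts $u_{A'}$ and
$\omega_{A'}$, and let $v_a$ and $o_{ab}$ be as in \eqref{eq:obs}. On
$V_a\cap U$ set
\[
\psi_a=v_a^{\lambda}\,u_{A'}^{-\nu}\,\omega_{A'} .
\]
This is a holomorphic form with values in the local system of $\Psi$.
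Indeed, locally $v_a=s/z^{P_v}$ and $u_{A'}=t/z^{P_u}$, where $s$ and
$t$ are holomorphic and $z^{P_v}$, $z^{P_u}$ are monomial equations of
the polar divisors. The monomials cancel, and
$\psi_a=s^\lambda t^{-\nu}\omega_{A'}$. On $U$ the function $t$ is a
unit, and so is $s$ unless $\lambda=1$. A rational power of a unit is
uniquely determined by its branch on the closed fiber, so $\psi_a$ is
well defined.

From $v_b=v_a+\tau o_{ab}$ and $\tau\fm_{A'}=0$ we get
$\psi_b-\psi_a=\tau\,\lambda o_{ab}\Psi$. Corollary~\ref{cor:forms} now
gives $\lambda\,o(v_A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that all $c_j=0$. If $w_j$ satisfies (a), put $u_j=w_j$.
Otherwise $w_j$ satisfies (b). In that case choose $k\ge1$ such that
$|kP_j|$ is base point free, and let $u_j$ be a general element of
$H^0(Z,\cO_Z(kP_j))$. Then $u_j$ is a potential with polar divisor
$kP_j$, and its zero divisor $G_j$ is smooth and transverse to the
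strata of $D$. So Proposition~\ref{prop:lc} applies to $u_1,\dots,u_r$.

Consider an index $j$ of the second kind. Let $\Lambda$ be either $Z$ or
a positive dimensional stratum of $\lfloor\Delta\rfloor$. Then $W_j$
does not contain $\Lambda$, and since $G_j$ is general, $W_j$ contains
no component of $\Lambda\cap G_j$. The log canonical centers of
$(Z,\Delta+G_j)$ are the strata of $\lfloor\Delta\rfloor+G_j$, so those
contained in $W_j$ are finitely many points. It follows that
$(Z,\Delta+G_j+\epsilon W_j)$ is log canonical outside a finite set for
some rational $\epsilon\in(0,1)$.

Now take an anchored deformation of $(Z,D,w_1,\dots,w_r)$ over $A$. For
each $j$ of the second kind apply Lemma~\ref{lemma:transfer} with
\[
(u,v,\lambda,\nu)=(w_j,\,u_j,\,\epsilon/k,\,\epsilon).
\]
By induction on $\ell(A)$ it shows that $u_j$ lifts to $Z_A$. By
Proposition~\ref{prop:lc} there is an extension $(Z_{A'},D_{A'})$ to
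which the lifts of $u_1,\dots,u_r$ all extend. Finally apply
Lemma~\ref{lemma:transfer} with
\[
(u,v,\lambda,\nu)=(u_j,\,w_j,\,1,\,1/k).
\]
Here $\Gamma=\Delta+G_j/k$, so $(Z,\Gamma)$ is log canonical. Hence the
given lift of $w_j$ also extends to $Z_{A'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:morphism}]
Here $B$ and $E$ are as in Theorem~\ref{thm:morphism}. Choose an integer
$N>\alpha$ and general fibers $F_l=f^{-1}(c_l)$, $l=1,\dots,N$, and put
\[
D'=D+\sum_lF_l,\qquad B'=B+\frac{\alpha}{N}\sum_lF_l .
\]
Then $D'$ has strict normal crossings, $K_Z+B'\sim_\QQ0$, and the excess
of $B'$ is $E$. A further general fiber is transverse to the strata of
$D'$. So by Theorem~\ref{thm:main} anchored deformations of $(Z,D',f)$
are unobstructed. It suffices to show that every anchored deformation
$(Z_A,D_A,f_A)$ of $(Z,D,f)$ comes from one of $(Z,D',f)$. We can then
extend the latter over $A'$ and forget the $F_l$.

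Near a point of $F_l$ choose coordinates such that $z_1=f-c_l$ and $D$
is defined by a product of other coordinates. In a chart we have
$f_A=f+h$, with $h\in\cO_Z(-E)\otimes\fm_A^k$ for some $k\ge1$. The
automorphism $\exp(-h\,\partial_1)$ lies in $\exp(\cT\otimes\fm_A)$, and
it replaces $h$ by a section of $\cO_Z(-E)\otimes\fm_A^{k+1}$. After
refining the cover and making finitely many such changes of chart, we
have $f_A=f$ in every chart that meets some $F_l$. The gluing maps then
preserve the ideals of the $F_l$. Their logarithms therefore lie in
$T_Z(-\log D')(-E)\otimes\fm_A$, as required.
\end{proof}

\subsection{The injectivity property}\label{ss:inj}

It remains to prove Proposition~\ref{prop:inj}. We return to the
notation $\Psi$, $\Gamma$, $M$, $U$, $\VV$ of Section~\ref{ss:forms}.

\begin{proof}[Proof of Proposition~\ref{prop:inj}]
Choose a projective birational morphism $\pi:\overline U\to Z$ which is
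an isomorphism over $U$ and makes $\overline U$ a good compactification
of $U$. Let $\cK^\bullet$ be the complex \eqref{eq:K}. The sections of
$\pi_*\cK^n$ have the form $h\Psi$ with $h$ meromorphic on $Z$. Write
$\pi_*\cK^n=\mathcal N\cdot\Psi$, where $\mathcal N$ is a coherent sheaf
of meromorphic functions.

We first check that $\mathcal N\subset\cO_Z(M)$. The two sheaves agree
on $U$. Let $R$ be a component of $\Gamma$, with coefficient $\gamma>0$
in $\Gamma$ and coefficient $m$ in $M$. If $h\in\mathcal N$, then
\[
\op{ord}_R(h)+m-\gamma=\op{ord}_R(h\Psi)\ge-1 .
\]
So the integer $\op{ord}_R(h)+m$ is greater than $-1$, and hence is
non-negative. This proves the inclusion.

Conversely, if $h$ is a local section of $\cO_Z(M)$, then
$\op{div}(h\Psi)\ge-\Gamma$. So the order of $\pi^*(h\Psi)$ along any
prime divisor of $\overline U$ is at least the discrepancy of that
divisor with respect to $(Z,\Gamma)$. Over the locus where $(Z,\Gamma)$
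is log canonical these discrepancies are at least $-1$, and so
$\mathcal N=\cO_Z(M)$ there. Thus $\cO_Z(M)/\mathcal N$ has finite
support, and the map
\[
\rho:H^1(Z,\mathcal N)\longrightarrow H^1(Z,\cO_Z(M))
\]
is surjective.

By restricting to $U$ we see that $\sigma\circ\rho$ is the composition
\[
H^1(Z,\pi_*\cK^n)\longrightarrow H^1(\overline U,\cK^n)
\longrightarrow H^{n+1}(U,D;\VV).
\]
The first arrow is injective by the Leray spectral sequence. The second
is injective with image $F^n$ by (H2). So $\sigma\circ\rho$ is injective
with image in $F^n$. As $\rho$ is surjective, the same is true of
$\sigma$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:main} and
\ref{thm:morphism}.

\section{Obstructed Landau-Ginzburg models}\label{sec:obstructed}

In this section we prove Theorem~\ref{thm:sharp}. No anchoring is
imposed: $E=0$, and we write $\fg=\fg_0$.

\subsection{A potential that degenerates along a curve}

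Let $\Sigma$ be a projective K3 surface containing smooth rational
curves $C_1$ and $C_2$ with $C_1\cdot C_2=1$, for instance two incident
lines on the Fermat quartic. Put $L=\cO_\Sigma(2C_1+C_2)$, and let $h_0$
be its section with divisor $2C_1+C_2$. Let $m=n-3$, and let
$h_1,\dots,h_m$ be general sections of a very ample line bundle $H$.

Let $p:Z\to\Sigma$ be the bundle of lines in
$\cO_\Sigma\oplus L^{-1}\oplus(H^{-1})^{\oplus m}$, with homogeneous
fiber coordinates $x_\infty,x_0,\dots,x_m$. Set
\[
D=\{x_\infty x_0\cdots x_m=0\},\qquad
w=\frac{x_0h_0+\dots+x_mh_m}{x_\infty}.
\]
Then $\dim Z=n$, we have $K_Z+D\sim p^*K_\Sigma\sim0$, and $w$ is a
potential with polar divisor $P=\{x_\infty=0\}$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Fix $c\ne0$ and put $h_\infty=-c$. The closure $W$ of $\{w=c\}$ has
equation $\sum_ix_ih_i=0$, and it contains no stratum of $D$. Consider a
point of $W$, and let $I$ be the set of indices $i$ with $x_i\neq0$ at
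that point. Then $W$ is smooth there and transverse to the stratum
through the point, unless $h_i=0$ for all $i\in I$ and
$\sum_{i\in I}x_i\,dh_i=0$. The curves $C_1$, $C_2$, and $\{h_i=0\}$ for
$1\le i\le m$ form a strict normal crossing divisor. So this exception
occurs only when $I=\{0\}$ and the point lies over $C_1$. Thus $D+W$ has
normal crossings outside a copy of $C_1$.

Next we show that the map
\begin{equation}\label{eq:zero}
H^1(Z,T_Z(-\log D))\longrightarrow H^1(Z,\cO_Z(P)),\qquad
\xi\mapsto\xi(w),
\end{equation}
is zero. Neither sheaf has higher direct images under $p$, and
$p_*\cO_Z(P)=\cO_\Sigma\oplus L\oplus H^{\oplus m}$. In local
trivializations a section of $p_*T_Z(-\log D)$ has the form
$\xi=\zeta+\sum_{i=0}^m\lambda_ix_i\partial_{x_i}$, with
$\zeta\in T_\Sigma$ and $\lambda_i\in\cO_\Sigma$. The $L$-component of
$\xi(w)$ is $\zeta(h_0)+\lambda_0h_0$. It vanishes on $C_1$, because
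$h_0$ vanishes there to second order. So \eqref{eq:zero} factors through
\[
H^1\big(\Sigma,\ \cO_\Sigma\oplus\cO_\Sigma(C_1+C_2)\oplus
H^{\oplus m}\big).
\]
This group is zero. For the middle summand, note that $h^0=1$, $h^2=0$,
and $\chi=1$.

Suppose that $\cM_0(Z,D,w)$ is smooth. Then every lift $w_A$ extends to
some extension of $(Z_A,D_A)$ over $A'$. By \eqref{eq:twist} and the
vanishing of \eqref{eq:zero}, it extends to all of them.

The classes of $L$, $H$, and $C_1$ are linearly independent, since $C_1$
and $C_2$ span a negative definite lattice. By the local Torelli theorem
there is a deformation $(\Sigma_t,L_t,H_t)$ over a disk such that the
class of $C_1$ is not of type $(1,1)$ for $t\ne0$. It induces a
deformation of $(Z,D)$. By the previous paragraph $w$ lifts compatibly
to all orders in $t$, and hence so does its $L$-component $h_0$. By
Grauert's theorem on formal functions, $h_0$ extends to a holomorphic
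family of sections of $L_t$ for small $t$.

Take a small $t\neq0$, and let $R$ be an irreducible component of the
zero divisor of this section. It lies in a small neighborhood of
$C_1\cup C_2$, so its class is a non-zero element of
$\mathbb{Z}C_1+\mathbb{Z}C_2$. By adjunction $R^2\ge-2$, whereas
$2C_1+C_2$ is a primitive vector of square $-6$ in this lattice. So $R$
and $L_t$ span the lattice over $\QQ$. Both are of type $(1,1)$, and
therefore so is $C_1$. This is a contradiction.
\end{proof}

\begin{rem}
In this example $W$ cuts out a non-reduced divisor on one stratum of
$D$. For $n=3$, Theorem~\ref{thm:main} shows that the moduli space is
smooth whenever a general $W$ cuts out a reduced divisor on every
positive dimensional stratum. We do not know whether this condition
alone is sufficient when $n\ge4$.
\end{rem}

\subsection{Products with an elliptic curve}

The remaining examples use the mechanism behind the obstructed product
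of $\PP^1$ with a complex torus, found by Kodaira and Spencer
\cite{KS58}. Let $J$ be an elliptic curve and let $\beta$ be a generator
of $H^1(J,\cO_J)$.

\begin{lemma}\label{lemma:product}
Let $\fg$ be the sheaf of dg Lie algebras of $(Z,D,w)$. If there are
$\xi\in\HH^0(Z,\fg)$ and $\eta\in\HH^1(Z,\fg)$ with $[\xi,\eta]\ne0$,
then $\cM_0(Z\times J,D\times J,w)$ is not smooth.
\end{lemma}

\begin{proof}
By the K\"unneth formula, $\HH^\bullet(Z,\fg)\otimes H^\bullet(J,\cO_J)$
is a graded Lie subalgebra of the corresponding hypercohomology on
$Z\times J$. The class $\kappa=\eta\otimes1+\xi\otimes\beta$ has degree
one, and
\[
[\kappa,\kappa]=[\eta,\eta]\otimes1\pm2\,[\xi,\eta]\otimes\beta\ne0 .
\]
So the first order deformation $\kappa$ does not extend to second order.
\end{proof}

\begin{ex}\label{ex:plane}
(i) Let $Z=\PP^2$ with affine coordinates $x,y$, let $D$ be the toric
boundary, and let $w=x$. Then $\HH^0(Z,\fg)$ is spanned by
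$y\partial_y$, the space $\HH^1(Z,\fg)$ has basis $1,y$, and
$[y\partial_y,y]=y$. So $R\Gamma(Z,\fg)$ is not homotopy abelian,
although $\cM_0(Z,D,w)$ is smooth. The product with $J$ is obstructed.
On that product $P$ is base point free, but $W$ contains a one
dimensional stratum. Hence the condition on strata cannot be dropped
from Theorem~\ref{thm:main}(b). Theorem~\ref{thm:sharp}(i) shows that
semiampleness cannot be dropped either.

(ii) Let $Z=\PP^1\times\PP^1\times J$ compactify
$Y=\mathbb{A}^2\times J$, and let $f=x$. Lemma~\ref{lemma:product}
applies with $\xi=y\partial_y$ and $\eta=\partial_y\otimes\beta$. The
result is a compactified Landau-Ginzburg model with no critical points
whose unanchored deformations are obstructed. Its anchored deformations
are unobstructed by Theorem~\ref{thm:morphism}.
\end{ex}

\begin{lemma}\label{lemma:blowup}
Let $(Z',D')$ be a projective strict normal crossing pair with
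$\dim Z'\geq 2$, and let $f:Z'\to\PP^1$ be a morphism with poles in
$D'$. Suppose that $\CC^\times$ acts on $Z'$, preserves $D'$ and $f$,
and acts trivially on $H^0(Z',T_{Z'}(-\log D'))$. Let $q\in D'$ be a
fixed point, and let $\Lambda$ be the smallest stratum containing $q$.
Assume that the action on $T_q\Lambda$ is not trivial. Let $\pi:Z\to Z'$
be the blow-up of $q$, and let $D$ be the reduced preimage of $D'$. Then
$\cM_0(Z\times J,D\times J,f)$ is not smooth.
\end{lemma}

\begin{proof}
Moving $q$ inside $\Lambda$ deforms $(Z,D,f)$. This gives equivariant
linear maps
\[
T_q\Lambda\longrightarrow\HH^1(Z,\fg)\longrightarrow
H^1(Z,T_Z(-\log D)).
\]
Up to sign, their composition is the connecting map of the sequence
\[
0\to\pi_*T_Z(-\log D)\to T_{Z'}(-\log D')\to T_q\Lambda\to0,
\]
followed by the injection given by the Leray spectral sequence. Its
kernel is the image of $H^0(Z',T_{Z'}(-\log D'))$, which has weight
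zero. So $\HH^1(Z,\fg)$ contains a non-zero vector $\eta$ of non-zero
weight. If $\xi\in\HH^0(Z,\fg)$ generates the action, then
$[\xi,\eta]\neq0$, and Lemma~\ref{lemma:product} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Fix an integer $k\ge2$ with $1/k<\epsilon$. Taking the product with $J$
preserves a relation $K_Z+B+\alpha P\sim_\QQ0$, so it is enough to find
suitable instances of Lemma~\ref{lemma:blowup}.

\smallskip\noindent
\emph{The upper bound.} Let $F$ be the blow-up of $\PP^1\times\PP^1$,
with coordinates $(y,z)$, at the point $(0,1)$. Let $G$ be the
exceptional curve and let $D_F$ be the strict transform of the toric
boundary. Scaling $y$ acts non-trivially on $G$, and it fixes one point
$q\in G-D_F$. On $F\times\PP^1$, with last coordinate $x$, put
$F_\infty=\{x=\infty\}$. Take the boundary $D_F\times\PP^1+F_\infty$,
the potential $f=x$, and the volume form
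$d\log y\wedge d\log z\wedge dx$.

Blow up $k$ times, each time along the copy of $G$ in the strict
transform of $F_\infty$. Call the result $Z'$, the exceptional divisors
$R_1,\dots,R_k$, and the reduced preimage of the boundary $D'$.
Logarithmic vector fields on $(Z',D')$ descend to $(\PP^1)^3$, where
they lie in the span of $y\partial_y$, $z\partial_z$, $\partial_x$, and
$x\partial_x$. So they are invariant under scaling $y$. Thus
Lemma~\ref{lemma:blowup} applies to the point $q$ of the stratum
$R_k\cap F_\infty\cong G$. Let $R_{k+1}$ be the last exceptional
divisor.

Let $(g,s)$ be local coordinates on $F$ at $q$ with $G=\{g=0\}$, and let
$t=1/x$. The volume form is a unit times $dg\wedge ds\wedge dt/t^2$. In
the coordinates $(g,s,t)$, the divisor $R_i$ corresponds to the monomial
valuation with weights $(1,0,i)$ for $i\le k$, and $R_{k+1}$ to the one
with weights $(1,1,k+1)$. Put $\alpha=k/(k+1)$. The pole orders $m$ of
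$f$ and $a$ of the volume form are then as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 & D_F\times\PP^1 & F_\infty & R_i\ (i\le k) & R_{k+1}\\ \hline
m & 0 & 1 & i & k+1\\
a & 1 & 2 & i & k\\
a-\alpha m & 1 & 1+\frac1{k+1} & \frac{i}{k+1} & 0
\end{array}
\]
The last row gives a divisor $B$ with $K_Z+B+\alpha P\sim_\QQ0$ and
$0\le B\le(1+\epsilon)D$.

\smallskip\noindent
\emph{The lower bound.} Start from $\PP^1\times\PP^1$ with coordinates
$(x,y)$, and let $f=x$. Let $Z'$ be the toric blow-up whose exceptional
curves $R_1,\dots,R_k$ satisfy $\op{ord}_{R_i}x=i$ and
$\op{ord}_{R_i}y=1$. Let $D'$ be the toric boundary with $R_k$ omitted.
Its logarithmic vector fields are spanned by $x\partial_x$ and
$y\partial_y$. Let $q$ be the point where $R_k$ meets the strict
transform $\Lambda$ of $\{x=0\}$. Then $\Lambda$ is the smallest stratum
of $D'$ through $q$, and scaling $y$ acts non-trivially on $T_q\Lambda$.
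So Lemma~\ref{lemma:blowup} applies. The new exceptional curve $R_{k+1}$
has $\op{ord}_{R_{k+1}}x=k+1$.

Write the divisor of the multivalued form $x^{1/k}d\log x\wedge d\log y$
on $Z$ as $-B-\frac1kP$. The coefficient of $B$ is $1$ along $\{y=0\}$,
$\{y=\infty\}$, and $\{x=\infty\}$. It is $1-1/k$ along $\Lambda$, and
$1-i/k$ along $R_i$ for $1\le i\le k+1$. In particular it vanishes along
$R_k$, so $B$ is supported on $D$. Thus $K_Z+B+\frac1kP\sim_\QQ0$ and
$-\epsilon D\le B\le D$.
\end{proof}

\end{document}
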